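\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\partial_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sl}{sl}
\DeclareMathOperator{\So}{so}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{\Large Lie symmetries and canonical forms of generalized Kuznetsov--Zabolotskaya--Khokhlov equations in any number of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study generalized Kuznetsov--Zabolotskaya--Khokhlov equations with an arbitrary nonlinear flux, dissipation and dispersion of arbitrary order, and a time-dependent diffraction matrix in $n$ transverse variables. All point transformations between these equations are found, and a complete symmetry classification is derived from them. For a quadratic flux, the diffraction matrix and the coefficient of nonlinearity can be traded for a single function, whose transformation law contains a Schwarzian derivative with the factor $4(n-1)/(n+8)$. It follows that for $n\ge2$ every variable coefficient Zabolotskaya--Khokhlov equation is locally equivalent to the constant coefficient one, while for $n=1$ there are exactly three classes. A Virasoro algebra occurs only for equations equivalent to the Kadomtsev--Petviashvili equation or its dispersionless version. When transverse refraction is added to the equations with quadratic flux, exactly one further family admits arbitrary reparametrizations of time. This family is an exception to a published Virasoro criterion.
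\end{abstract}

\section{Introduction}
The Kuznetsov--Zabolotskaya--Khokhlov (KZK) equation
\begin{equation}\label{KZK}
(u_t+uu_x-u_{xx})_x-\Delta u=0
\end{equation}
governs a weakly nonlinear sound beam in a viscous medium \cite{ZK,Kuz}. Here $\Delta$ is the Laplacian in the transverse variables $y=(y_1,\dots,y_n)$. A beam in space has $n=2$ and a planar beam has $n=1$. Dropping the viscous term and changing the signs of $t$ and $u$ gives the Zabolotskaya--Khokhlov (ZK) equation
\begin{equation}\label{ZK}
(u_t+uu_x)_x+\Delta u=0.
\end{equation}
For $n=1$ this is the integrable dispersionless Kadomtsev--Petviashvili (dKP) equation, and adding $\pm u_{xxxx}$ gives the KP equation. Equation \eqref{ZK} with general $n$ and its versions with a power nonlinearity have been studied in \cite{MS,SS,DP}.

G\"ung\"or and \"Ozemir \cite{GO} gave a symmetry classification of the planar equations
\begin{equation}\label{GOeq}
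(u_t+p(t)uu_x+q(t)u_{xx})_x+\sigma(t)u_{yy}=0,\qquad pq\sigma\ne0.
\end{equation}
They also treated the case $q=0$ and the case where $u_{xx}$ is replaced by $u_{xxx}$. There they showed that time can be reparametrized arbitrarily only for equations equivalent to dKP or KP. Planar equations with $y$-dependent coefficients were examined for infinite-dimensional symmetries in \cite{GW,G06,G10}. The classification results known to us for other fluxes, or for $n\geq2$, concern constant coefficients. Conde and G\"ung\"or \cite{CG} found the symmetry algebra of \eqref{ZK} for all $n$. KP equations with a nonquadratic flux were classified in \cite{AGR} (power fluxes, $n=1$) and \cite{Pal} ($n\le2$).

Our aim is to solve the equivalence problem and the symmetry classification problem for the class of generalized KZK (gKZK) equations
\begin{equation}\label{class}
u_{tx}+f(t,u)_{xx}+\sum_{k=3}^{m}q_k(t)\,\gen x^ku+\sum_{i,j=1}^n\sigma_{ij}(t)\,u_{y_iy_j}=0,\qquad f_{uu}\ne0 .
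\end{equation}
The integers $n$ and $m$ are arbitrary, the $q_k$ may vanish, and $\sigma(t)$ is a definite symmetric matrix. Reversing $t$ if necessary, we take $\sigma$ to be positive definite. The class contains all three families of \cite{GO}. We call the flux $f$ \emph{quadratic} if $f_{uuu}=0$, and we then write $p(t)=f_{uu}$. The main results are the following.
\begin{enumerate}
\item The class \eqref{class} is classified completely (Theorems \ref{thmQ} and \ref{thmN}).
\item For $n\ge2$, every equation $(u_t+p(t)uu_x)_x+\sum\sigma_{ij}(t)u_{y_iy_j}=0$ is locally equivalent to \eqref{ZK}. The restriction on the coefficients found in \cite{GO} is thus peculiar to $n=1$, where exactly three classes occur (Theorem \ref{thmR}).
\item Up to equivalence, KP and dKP are the only members of \eqref{class} whose symmetry algebra contains a Virasoro algebra, however it is realized (Theorem \ref{thmV}).
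\item With a quadratic flux and an additional refraction term $\kappa(t,y)u_{xx}$, just one further family admits all reparametrizations of time (Theorem \ref{thmK}). It is an exception to the criterion of \cite{GW}, as stated in \cite[Theorems 1 and 3]{G06}.
\end{enumerate}

We compute all point transformations first and obtain the symmetries from them. This is the strategy used for Burgers--KdV equations in \cite{OBP} and for multidimensional Schr\"odinger equations in \cite{KuP}. Our first change of variables is borrowed from general relativity. It is the passage from Rosen to Brinkmann coordinates for a plane wave, under which the curvature appears as a matrix Schwarzian \cite{BO,HS}. The decisive point here is that a quadratic nonlinearity absorbs the trace-free part of this matrix and changes the transformation law of its trace.

The paper is arranged as follows. Section \ref{sec2} contains the point transformations and the canonical forms. The symmetry classification and the two theorems on Virasoro algebras are in Section \ref{sec3}. In Section \ref{sec4} we apply the results to the reduction of variable coefficient equations to constant coefficient ones.

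\section{Equivalence transformations}\label{sec2}
All functions are real and smooth, and all statements are local. Two equations are \emph{equivalent} if a point transformation maps one to the other. As usual in group classification, we work near a generic point. That is, we shrink the domain until every function entering a case distinction is identically zero or nowhere zero, and until further shrinking does not raise the dimension of the solution spaces of the classifying equations. Dots denote $t$-derivatives, $\nabla$ is the gradient in $y$, and
$$\Sch(T)=\frac{\dddot T}{\dot T}-\frac32\Bigl(\frac{\ddot T}{\dot T}\Bigr)^2 .$$

\subsection{A form with constant diffraction}\label{sec21}
Put
\begin{equation}\label{Theta}
L=\dot\sigma\sigma^{-1},\qquad \Theta=\dot L-\tfrac12L^2,\qquad \varrho=(\det\sigma)^{-1/4}.
\end{equation}
Let $M(t)$ solve $\dot M=-\frac12ML$ with $M(t_0)=\sigma(t_0)^{-1/2}$. The derivative of $M\sigma M^{\top}$ vanishes, so $M\sigma M^{\top}=I$. Hence $W=\dot MM^{-1}=-\frac12M\dot\sigma M^{\top}$ is symmetric. In the variables
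\begin{equation}\label{RB}
\tilde t=t,\qquad \tilde y=My,\qquad \tilde x=x-\tfrac14\,\tilde y\cdot W\tilde y
\end{equation}
we have $\gen x=\gen{\tilde x}$ and
$$\nabla=M^{\top}\bigl(\tilde\nabla-\tfrac12W\tilde y\,\gen{\tilde x}\bigr),\qquad
\gen t=\gen{\tilde t}+W\tilde y\cdot\tilde\nabla-\bigl(\tfrac14\tilde y\cdot\dot W\tilde y+\tfrac12|W\tilde y|^2\bigr)\gen{\tilde x}.$$
Therefore
$$\gen t\gen x+\sum\sigma_{ij}\gen{y_i}\gen{y_j}=\gen{\tilde t}\gen{\tilde x}+\tilde\Delta-\tfrac12(\tr W)\gen{\tilde x}+\tfrac18(\tilde y\cdot K\tilde y)\,\gen{\tilde x}^2,$$
where $K=-2(\dot W+W^2)=M\Theta M^{-1}$ is symmetric. Since $\dot\varrho/\varrho=\frac12\tr W$, the substitution $u=\varrho\tilde u$ removes the first order term. Dropping the tildes, we arrive at an equation of the form
\begin{equation}\label{E}
E\equiv u_{tx}+\Delta u+\kappa(t,y)u_{xx}+F(t,u)_{xx}+\sum_{k=3}^mq_k(t)\gen x^ku-h(t,y)=0
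\end{equation}
with
\begin{equation}\label{Brink}
F(t,u)=\varrho^{-1}f(t,\varrho u),\qquad \kappa=\tfrac18\,y\cdot K(t)y,\qquad h=0.
\end{equation}

Every symmetric matrix $K(t)$ arises in this way. Indeed, solve $\ddot M=-\frac12KM$ with $M(t_0)=I$ and $\dot M(t_0)=0$. The matrix $M^{\top}\dot M-\dot M^{\top}M$ is constant, hence zero, so $W=\dot MM^{-1}$ is symmetric. Set $\sigma=(M^{\top}M)^{-1}$. Differentiating $M\sigma M^{\top}=I$ then gives back $\dot M=-\frac12ML$.

\subsection{The form of the transformations}
We now allow arbitrary $\kappa(t,y)$ and $h(t,y)$ in \eqref{E}, with $F_{uu}\neq0$. Suppose that a point transformation with components $\tilde t=T$, $\tilde x=X$, $\tilde y=Y$ and $\tilde u=v$, all depending on $(t,x,y,u)$, maps $E=0$ to another such equation $\tilde E=0$. It preserves the order $m$, where we set $m=2$ if all $q_k$ vanish. The principal symbol is
$$\xi_t\xi_x+|\xi_y|^2+(\kappa+F_u)\xi_x^2\quad(m=2),\qquad\qquad q_m\xi_x^m\quad(m\ge3).$$

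\medskip\noindent\emph{Step 1: $T=T(t)$, $Y=Y(t,y)$ and $X_u=0$.}
Consider a covector $\omega=\omega_0\,du+\omega_1\,dt+\omega_2\,dx+\omega'\cdot dy$ at a point of $(t,x,y,u)$-space. Its restriction to the tangent plane of a graph has the components
$$\xi=(\omega_1,\omega_2,\omega')+\omega_0(u_t,u_x,\nabla u).$$
Let $\mathcal C$ be the set of those $\omega$ for which $\xi$ is a zero of the symbol for all tangent planes, or equivalently for an open set of them. Point transformations preserve characteristics, so they carry $\mathcal C$ to $\tilde{\mathcal C}$. If $\omega_0\ne0$, then $\xi$ runs over an open set, on which the symbol cannot vanish. Thus $\mathcal C$ is the zero set of the symbol in the hyperplane $\omega_0=0$.

Let $m=2$. Then $\mathcal C$ is a nondegenerate cone that spans this hyperplane, so $T$, $X$, $Y$ do not depend on $u$. Because $F_{uu}\ne0$, the cones belonging to different values of $u$ intersect exactly in the line spanned by $dt$. Their common tangent hyperplane along this line is spanned by $dt$ and the $dy_i$. The line and the hyperplane are both preserved, which proves the claim.

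Let $m\ge3$. Now $\mathcal C$ is the span of $dt$ and the $dy_i$, so $T$ and $Y$ depend on $(t,y)$ only. The total derivatives satisfy $D_{\tilde x}=(D_xX)^{-1}D_x$. Express $\tilde E$ in the old variables. The coefficients of $\gen x^mu$, $u_{tt}$ and $u_{y_1y_1}$ are
$$N\tilde q_m(D_xX)^{-m},\qquad N\sum_j\Bigl(\frac{\partial t}{\partial\tilde y_j}\Bigr)^2,\qquad N\sum_j\Bigl(\frac{\partial y_1}{\partial\tilde y_j}\Bigr)^2,$$
with the common factor $N=(X_xv_u-X_uv_x)/D_xX\ne0$. Both $E$ and $\tilde E$ are affine in $\gen x^mu$, so they are proportional. Hence these three coefficients are in the ratio $q_m:0:1$. The second one gives $T=T(t)$. The ratio of the first to the third shows that $D_xX=X_x+X_uu_x$ does not depend on $u_x$, so $X_u=0$.

\medskip\noindent\emph{Step 2: the remaining dependence.}
Write $u=U(t,x,y,v)$ and express $E$ in the new variables. Both $E$ and $\tilde E$ are affine in $v_{\tilde t\tilde x}$, so
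\begin{equation}\label{mult}
E=U_v\dot TX_x\,\tilde E .
\end{equation}
The coefficient of $v_{\tilde t}$ in $E$ is $\dot T(U_{vx}+U_{vv}X_xv_{\tilde x})$, and it has to vanish. Hence $U=R(t,y)v+S(t,x,y)$. The coefficients of $v_{\tilde y_i\tilde y_j}$, $v_{\tilde x\tilde y_i}$ and $v_{\tilde y_i}$ give
\begin{equation}\label{three}
\nabla Y_i\cdot\nabla Y_j=\dot TX_x\delta_{ij},\quad X_x\gen tY_i+2\nabla X\cdot\nabla Y_i=0,\quad R\Delta Y_i+2\nabla R\cdot\nabla Y_i=0.
\end{equation}
By the first equation, $\alpha=X_x$ does not depend on $x$. The $x$-derivative of the second one then gives $\nabla\alpha=0$. So $Y(t,\cdot)$ is a Euclidean similarity: $Y=\lambda(t)O(t)y+Y_0(t)$ with $\lambda^2=\alpha\dot T$ and $O$ orthogonal. The third equation now gives $R=R(t)$. With $X=\alpha x+\beta(t,y)$, the second one reads
$$\nabla\beta=-\frac\alpha2\Bigl(\frac{\dot\lambda}{\lambda}y+O^{\top}\dot Oy+\frac1\lambda O^{\top}\dot Y_0\Bigr).$$
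The Hessian of $\beta$ is symmetric and $O^{\top}\dot O$ is skew, so $O$ is constant.

The terms of \eqref{mult} not yet used are those with $\gen{\tilde x}^kv$ $(k\ge3)$, $v_{\tilde x\tilde x}$, $v_{\tilde x}$, $v_{\tilde x}^2$, and the term without derivatives. The condition coming from $v_{\tilde x}^2$ is the $v$-derivative of the one coming from $v_{\tilde x\tilde x}$. With the notation
$$A=\dot\alpha/\alpha,\qquad B=\ddot T/\dot T,\qquad \ell=\dot\lambda/\lambda=\tfrac12(A+B),$$
we have proved the following.

\begin{prop}\label{p1}
A point transformation maps one equation \eqref{E} to another if and only if it has the form
\begin{equation}\label{transf}
\begin{gathered}
\tilde t=T(t),\quad \tilde x=\alpha(t)x+\beta,\quad \tilde y=\lambda Oy+Y_0(t),\quad u=R(t)v+S(t,x,y),\\
\lambda=\sqrt{\alpha\dot T},\qquad \beta=-\frac{\alpha\ell}4|y|^2-\frac{\alpha}{2\lambda}\dot Y_0\cdot Oy+\beta_0(t),
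\end{gathered}
\end{equation}
with $\alpha\dot T>0$, $R\ne0$ and $O$ a constant orthogonal matrix, and satisfies
\begin{subequations}\label{cond}
\begin{align}
&\dot T\tilde q_k=\alpha^{k-1}q_k,\label{ca}\\
&\dot T(\tilde F_v+\tilde\kappa)=\alpha(F_u+\kappa)+\dot\alpha x+\beta_t+|\nabla\beta|^2/\alpha,\label{cb}\\
&A+\dot R/R-\tfrac n2\ell+2F_{uu}S_x=0,\label{cc}\\
&\alpha R\dot T\,\tilde h=h-S_{tx}-\Delta S-(F_u+\kappa)S_{xx}-F_{uu}S_x^2-\textstyle\sum_kq_k\gen x^kS.\label{cd}
\end{align}
\end{subequations}
\end{prop}

Here $v=\tilde u$, and coefficients with tildes are evaluated at the new variables. For $n=1$ and a quadratic flux, transformations of this shape appear in \cite{GW,G10,GO}. The $v$-derivative of \eqref{cb} is
\begin{equation}\label{psi}
\dot T\tilde F_{vv}=\alpha RF_{uu}.
\end{equation}
An equation with a quadratic flux is therefore never equivalent to one with a nonquadratic flux, and we treat the two cases in turn.

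\subsection{Quadratic flux}\label{sec23}
Let $F=\frac12\hat p(t)u^2+f_1(t)u+f_0(t)$. By \eqref{Brink}, $\hat p=p\varrho$. Taking $u+(\kappa+f_1)/\hat p$ as the new unknown gives an equation \eqref{E} with $F=\frac12\hat pu^2$, with no term $\kappa u_{xx}$, and with
\begin{equation}\label{absorb}
\hat p\,h=\Delta\kappa=\tfrac14\tr K=\tfrac14\tr\Theta .
\end{equation}
The trace-free part of $K$ has disappeared.

For two equations of this type, \eqref{cb} and \eqref{cc} are equivalent to
\begin{equation}\label{RS}
\dot T\,\tilde{\hat p}=\alpha R\hat p,\qquad S=-\frac1{\alpha\hat p}\Bigl(\dot\alpha x+\beta_t+\frac{|\nabla\beta|^2}\alpha\Bigr),\qquad R=C\alpha\lambda^{n/2},
\end{equation}
where $C\ne0$ is a constant. Put $P=\dot{\hat p}/\hat p$. Then
$$\hat pS_x=-A,\qquad \hat pS_{tx}=-\dot A+AP,\qquad \hat p\,\Delta S=\tfrac n2(\dot\ell+A\ell-\ell^2).$$
Since $\dot\ell+A\ell-\ell^2=\frac12\Sch(T)+\frac12\dot A+\frac14A^2$, condition \eqref{cd} becomes
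\begin{equation}\label{hlaw0}
\dot T^2\,\tilde{\hat p}\,\tilde h=\hat ph-\frac n4\Sch(T)-\frac{n-4}4\dot A-\frac{n+8}8A^2-AP .
\end{equation}

We first choose $T=t$, $\alpha=|\hat p|^{-4/(n+8)}$ and $C=\sgn\hat p$. This makes $\tilde{\hat p}=1$ and produces the canonical equation
\begin{equation}\label{can}
(u_t+uu_x)_x+\Delta u+\sum_{k=3}^mQ_k(t)\,\gen x^ku=h(t).
\end{equation}
By \eqref{ca}, \eqref{absorb} and \eqref{hlaw0}, its coefficients are
\begin{equation}\label{hQ}
Q_k=|\hat p|^{-4(k-1)/(n+8)}q_k,\qquad h=\frac14\tr\Theta+\frac{(n-4)\dot P+2P^2}{n+8},\qquad \hat p=\frac{p}{(\det\sigma)^{1/4}} .
\end{equation}

Next we look for the transformations that keep $\hat p=1$. Introduce the constants
\begin{equation}\label{const}
a=\frac{4-n}{n+8},\quad b=\frac6{n+8},\quad c_n=\frac{4(n-1)}{n+8},\quad w_k=1-(k-1)a=\frac{12-k(4-n)}{n+8}.
\end{equation}
By \eqref{RS}, $R=\dot T/\alpha$ and $|\alpha|$ is a constant multiple of $|\dot T|^a$. With $A=aB$ and $P=0$ we have
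$$\frac{n-4}4\dot A+\frac{n+8}8A^2=-\frac{(n-4)^2}{4(n+8)}\Sch(T),\qquad \frac n4-\frac{(n-4)^2}{4(n+8)}=c_n .$$
Inserting this in \eqref{hlaw0} completes the proof of the next statement.

\begin{prop}\label{p2}
Every equation \eqref{class} with quadratic flux is equivalent to \eqref{can} with the coefficients \eqref{hQ}. The point transformations between equations \eqref{can} are exactly the maps \eqref{transf} with
$$\alpha=\varepsilon c|\dot T|^a,\qquad R=\frac{\dot T}\alpha,\qquad S=-\frac{\dot\alpha x+\beta_t}\alpha-\frac{|\nabla\beta|^2}{\alpha^2},$$
where $T$, $Y_0$, $\beta_0$, $O$ and the constant $c>0$ are arbitrary and $\varepsilon=\sgn\dot T$. They act on the coefficients by
\begin{equation}\label{law}
\dot T^2\,\tilde h=h-c_n\Sch(T),\qquad \tilde Q_k=\varepsilon^kc^{k-1}|\dot T|^{-w_k}Q_k .
\end{equation}
\end{prop}

\noindent{\bf Remarks:}
\begin{enumerate}
\item For $n\ge2$ we have $c_n\ne0$, and $h$ can always be made zero. It suffices to take $T=z_1/z_2$, where $z_1,z_2$ are independent solutions of
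\begin{equation}\label{Hill}
2c_n\ddot z+hz=0.
\end{equation}
The gauge $h=0$ is then preserved only by M\"obius maps $T$.
\item For $n=1$ the sign of $h$ is an invariant, and $\dot T=|h|^{1/2}$ turns a nonzero $h$ into $\pm1$. In this case $-18h$ is the function called $E(t)$ in \cite[Section 3.2]{GO}.
\item The computation leading to \eqref{law} did not use that $h$ is independent of $y$. If a term $\kappa(t,y)u_{xx}$ is added to \eqref{class}, then $\sum\sigma_{ij}\kappa_{y_iy_j}$ is added to $h$ in \eqref{hQ}, and the description of the transformations stays valid for $h=h(t,y)$.
\end{enumerate}

\subsection{Nonquadratic flux}
Now consider two equations \eqref{E}, \eqref{Brink} with $\psi=F_{uu}$ and $\psi_u\ne0$. The $v$-derivative of \eqref{cc} gives $S_x=0$. The $x$-derivative of \eqref{cb} then gives $\dot\alpha=0$, and the $y$-derivatives of \eqref{psi} give $\nabla S=0$. Thus $S=S(t)$, condition \eqref{cd} holds identically, and \eqref{cc} says that $R$ is a constant multiple of $|\dot T|^{n/4}$.

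It remains to split \eqref{cb} by degree in $y$. Since now $\ell=B/2$ and $\dot\ell-\ell^2=\frac12\Sch(T)$, the parts of degree two, one and zero are
\begin{subequations}
\begin{align}
&\dot T^2\,O^{\top}\tilde KO=K-\Sch(T)\,I,\label{Klaw}\\
&\frac{d^2Y_0}{d\tilde t^{\,2}}+\frac12\tilde KY_0=0,\label{osc}\\
&\dot\beta_0=\dot T\tilde F_v-\alpha F_u+\frac{\dot T}8\,Y_0\cdot\tilde KY_0-\frac{\alpha}{4\lambda^2}|\dot Y_0|^2.\label{b0}
\end{align}
\end{subequations}
The right side of \eqref{b0} is a function of $t$ alone exactly when \eqref{psi} holds. This gives

\begin{prop}\label{p3}
Two equations \eqref{E}, \eqref{Brink} with nonquadratic flux are equivalent if and only if there are functions $T(t)$, $S(t)$, constants $C\ne0$ and $\alpha$ with $\alpha\dot T>0$, and an orthogonal matrix $O$, such that \eqref{Klaw} holds and
\begin{equation}\label{lawN}
\dot T\tilde q_k=\alpha^{k-1}q_k,\qquad \dot T\,\tilde\psi(T,v)=\alpha R\,\psi(t,Rv+S),\qquad R=C|\dot T|^{n/4}.
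\end{equation}
The transformations are then the maps \eqref{transf} in which $Y_0$ and $\beta_0$ solve \eqref{osc} and \eqref{b0}.
\end{prop}

In contrast with the quadratic case, the trace-free part of $K$ cannot be removed. The diffraction matrix can be made constant if and only if $\Theta$ is a multiple of $I$.

\section{Lie point symmetries}\label{sec3}
A vector field is a symmetry if and only if it is tangent, at the identity, to a family of transformations from Proposition \ref{p2} or \ref{p3} along which the coefficients are stationary. For necessity, take its flow. Conversely, such a family changes the equation only at second order in the parameter, which is the infinitesimal criterion of invariance. So the determining equations are the linearizations of the laws found above.

We write $\mathfrak g$ for the symmetry algebra. The $t$-components $\tau(t)\gen t$ of its elements form a Lie algebra, whose dimension we denote by $d$.

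\subsection{Symmetries of gKZK equations with quadratic flux}
By Proposition \ref{p2}, a symmetry of \eqref{can} has the form
$$V=\bT(\tau)+\mu\bD+\bJ(\Omega)+\bY(g)+\bX(e),$$
where $\mu\in\mathbb R$, $\Omega\in\So(n)$, $\tau(t)$ and $e(t)$ are scalar functions, $g(t)$ is a vector function, and
\begin{subequations}\label{fields}
\begin{align}
\bT(\tau)&=\tau\gen t+\Bigl(a\dot\tau x-\frac b4\ddot\tau|y|^2\Bigr)\gen x+b\dot\tau\,y\cdot\nabla+\Bigl((a-1)\dot\tau u+a\ddot\tau x-\frac b4\dddot\tau|y|^2\Bigr)\gen u,\\
\bD&=x\gen x+\tfrac12y\cdot\nabla+u\gen u,\qquad \bJ(\Omega)=\Omega y\cdot\nabla,\\
\bY(g)&=g\cdot\nabla-\tfrac12(\dot g\cdot y)\gen x-\tfrac12(\ddot g\cdot y)\gen u,\qquad \bX(e)=e\gen x+\dot e\gen u .
\end{align}
\end{subequations}
Linearizing \eqref{law} gives the classifying equations
\begin{subequations}\label{det}
\begin{align}
&\tau\dot h+2\dot\tau h+c_n\dddot\tau=0,\label{deth}\\
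&\tau\dot Q_k+\bigl(w_k\dot\tau-(k-1)\mu\bigr)Q_k=0,\qquad 3\le k\le m.\label{detQ}
\end{align}
\end{subequations}
They do not involve $e$, $g$ or $\Omega$, so $\bX(e)$, $\bY(g)$ and $\bJ(\Omega)$ are always symmetries. The fields $\bX(e)$ and $\bY(g)$ span a nilpotent ideal, in which the only nonzero bracket is
$$[\bY(g_1),\bY(g_2)]=\bX\bigl(\tfrac12(\dot g_1\cdot g_2-g_1\cdot\dot g_2)\bigr).$$
Moreover, $[\bT(\tau_1),\bT(\tau_2)]=\bT(\tau_1\dot\tau_2-\dot\tau_1\tau_2)$.

Suppose first that all $Q_k$ vanish. Then $\mu$ is free. For $n\geq2$ we may take $h=0$, and \eqref{deth} becomes $\dddot\tau=0$. For $n=1$ either $h=0$ and $\tau$ is free, or we may take $h=\pm1$ and $\tau$ is constant.

Suppose next that some $Q_k$ is nonzero. Then $\tau=0$ forces $\mu=0$. If there is a symmetry with $\tau\ne0$, the transformation with $\dot T=1/\tau$ makes $\tau=1$, and \eqref{det} gives
\begin{equation}\label{auto}
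h=h_0,\qquad Q_k=\gamma_ke^{(k-1)\mu t},
\end{equation}
with constants $h_0$ and $\gamma_k$. For these coefficients a pair $(\tau,\mu')$ solves \eqref{det} if and only if
\begin{equation}\label{second}
2h_0\dot\tau+c_n\dddot\tau=0,\qquad \frac{w_k}{k-1}\,\dot\tau=\mu'-\mu\tau\quad\text{whenever }\gamma_k\ne0 .
\end{equation}
The numbers $w_k/(k-1)=1/(k-1)-a$ are distinct. Hence $\tau$ is constant if two of the $\gamma_k$ are nonzero. If only $\gamma_j$ is nonzero, there are two cases.
\begin{enumerate}
\item $w_j\ne0$. Put $\theta=(j-1)\mu/w_j$. The second equation in \eqref{second} says that $\tau$ is a combination of $1$ and $e^{-\theta t}$, or of $1$ and $t$ if $\theta=0$. A nonconstant $\tau$ satisfies the first equation exactly when
\begin{equation}\label{exc}
2w_j^2h_0+c_n(j-1)^2\mu^2=0.
\end{equation}
In that event take $\dot T=e^{\theta t}$, for which $\Sch(T)=-\theta^2/2$. By \eqref{law}, a suitable $c$ gives $\tilde h=0$ and $\tilde Q_j=\pm1$.
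\item $w_j=0$. This means $j(4-n)=12$, that is, $(n,j)=(1,4)$, $(2,6)$ or $(3,12)$. If $\mu\neq0$, then $\tau$ is constant. If $\mu=0$, then $\mu'=0$, and $Q_j$ is a constant that can be scaled to $\pm1$ and stays constant under every $T$. Only \eqref{deth} remains, and it has been solved above.
\end{enumerate}
These cases are exhaustive, and we collect them in a theorem.

\begin{thm}\label{thmQ}
Every equation \eqref{class} with quadratic flux is equivalent to an equation \eqref{can} from exactly one case of Table \ref{tab1}. Its symmetry algebra is spanned by all $\bX(e)$, $\bY(g)$, $\bJ(\Omega)$ and the fields in the last column. Case 1 consists of the equations not equivalent to any of the others. From case 2 one omits the parameter values for which a single $\gamma_j$ is nonzero and one of the following holds, since they lead to cases 3--5:
\begin{itemize}
\item $w_j\neq0$ and \eqref{exc} is satisfied;
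\item $w_j=\mu=0$, and either $n\ge2$ or $h_0=0$.
\end{itemize}
\end{thm}

For a fixed $n$, different cases are inequivalent because they differ in $d$ or in the vanishing of all the $Q_k$.

\begin{table}[ht]\centering
\caption{Symmetry classification of \eqref{can}. In cases 3--5 only $Q_j$ is nonzero.}\label{tab1}
\vspace{1mm}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|}\hline
Case & $n$ & $h$ & $Q_k$ & Additional symmetries\\ \hline\hline
1 & any & general & general, not all $0$ & none\\ \hline
2 & any & $h_0$ & $\gamma_ke^{(k-1)\mu t}$, not all $0$ & $\bT(1)+\mu\bD$\\ \hline
3 & any & $0$ & $Q_j=\pm1$, $w_j\ne0$ & $\bT(1)$, $\bT(t)+\frac{w_j}{j-1}\bD$\\ \hline
4 & $2$, $3$ & $0$ & $Q_j=\pm1$, $j=12/(4-n)$ & $\bT(1)$, $\bT(t)$, $\bT(t^2)$\\ \hline
5 & $1$ & $0$ & $Q_4=\pm1$ & $\bT(\tau)$, $\tau$ arbitrary\\ \hline
6 & $\ge2$ & $0$ & $0$ & $\bD$, $\bT(1)$, $\bT(t)$, $\bT(t^2)$\\ \hline
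7 & $1$ & $\pm1$ & $0$ & $\bD$, $\bT(1)$\\ \hline
8 & $1$ & $0$ & $0$ & $\bD$, $\bT(\tau)$, $\tau$ arbitrary\\ \hline
\end{tabular}
\end{table}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Cases 5 and 8 are the KP and dKP equations, whose algebras are classical \cite{DKLW,GO}. The algebra in case 6 is that of \cite{CG}.
\item For \eqref{GOeq} we have $n=1$ and $j=3$. The three families with one additional symmetry in \cite[Table 1]{GO} all fall into case 2, and the constant coefficient equation is case 3.
\item By case 4, the fifth order KP equation $(u_t+uu_x\pm\gen x^5u)_x+u_{y_1y_1}+u_{y_2y_2}=0$ is invariant under an $\Sl(2,\mathbb R)$ algebra acting projectively on $t$. So is the eleventh order equation with three transverse variables. The usual KP equation with $n\geq2$ has no such symmetry.
\end{enumerate}

\subsection{Symmetries of gKZK equations with nonquadratic flux}
By Proposition \ref{p3}, a symmetry of \eqref{E}, \eqref{Brink} has the form
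\begin{equation}\label{VN}
V=\tau\gen t+\Bigl(\mu x-\frac{\ddot\tau}8|y|^2-\frac12\dot g\cdot y+e\Bigr)\gen x+\Bigl(\frac{\dot\tau+\mu}2\,y+\Omega y+g\Bigr)\cdot\nabla+(s-\rho u)\gen u .
\end{equation}
Here $\tau$, $\rho$, $s$, $e$, $g$ are functions of $t$, while $\mu$, $\rho-\frac n4\dot\tau$ and $\Omega\in\So(n)$ are constant. The classifying equations are
\begin{subequations}\label{detN}
\begin{align}
&\tau\dot K+2\dot\tau K+\dddot\tau I=[\Omega,K],\label{nK}\\
&\tau\dot q_k+\bigl(\dot\tau-(k-1)\mu\bigr)q_k=0,\label{nq}\\
&\tau\psi_t+(s-\rho u)\psi_u+(\dot\tau-\mu-\rho)\psi=0.\label{npsi}
\end{align}
\end{subequations}
The remaining conditions are
$$\ddot g+\tfrac12Kg=0,\qquad \dot e=\tau F_{ut}+(s-\rho u)F_{uu}+(\dot\tau-\mu)F_u .$$
They can always be solved, because the last right side is independent of $u$ by \eqref{npsi}. Thus $(\tau,\mu,\rho,s)$ and $\Omega$ determine $V$ up to the Heisenberg algebra of dimension $2n+1$ spanned by $\gen x$ and the fields $g\cdot\nabla-\frac12(\dot g\cdot y)\gen x$.

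\medskip\noindent\emph{Symmetries with $\tau=0$.}
Equation \eqref{nK} says that $\Omega$ belongs to
$$\mathfrak o_K=\{\Omega\in\So(n):\ [\Omega,K(t)]=0\text{ for all }t\}.$$
The other two equations become $\mu q_k=0$ and $(s-\rho u)\psi_u=(\mu+\rho)\psi$, with $\rho$ constant. Since $\psi_u\ne0$, a nonzero solution $(\mu,\rho,s)$ has $\mu+\rho\ne0$. It is then determined up to a factor by the function $\psi/\psi_u$. So the space of these solutions has dimension $d_0\le1$. Integrating for $\rho\ne0$ and for $\rho=0$, we find that $d_0=1$ in exactly two situations:
\begin{equation}\label{d0}
\begin{array}{lll}
\psi=\psi_0(t)|u-u_0(t)|^{r-1}, & r=0\text{ or all }q_k=0, & (\mu,\rho,s)=(-r,1,u_0);\\[1mm]
\psi=\psi_0(t)e^{\zeta(t)u}, & \text{all }q_k=0, & (\mu,\rho,s)=(1,0,1/\zeta).
\end{array}
\end{equation}
Here $r\neq1$ is a constant and $\zeta\ne0$.

\medskip\noindent\emph{The case $d\ge1$.}
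A reparametrization of time makes $\tau=1$, and then $\rho$ is constant. The shift $u=v+S(t)$ with $\dot S+\rho S=s$ removes $s$. Integrating \eqref{detN} gives
\begin{equation}\label{autoN}
K=e^{t\Omega}K_0e^{-t\Omega},\qquad q_k=\gamma_ke^{(k-1)\mu t},\qquad \psi=e^{(\mu+\rho)t}\Psi(e^{\rho t}u),
\end{equation}
with a constant symmetric matrix $K_0$, constants $\gamma_k$ and an arbitrary function $\Psi$.

\medskip\noindent\emph{The case $d\ge2$.}
Use \eqref{Klaw} to make $\tr K=0$. The trace of \eqref{nK} gives $\dddot\tau=0$, so $d\le3$. Multiplying \eqref{nK} by $K$ and taking the trace gives
$$\tau\frac{d}{dt}\tr K^2+4\dot\tau\tr K^2=0.$$
If $\tr K^2\ne0$, this allows only $d\le1$. Hence $K=0$.

Every subalgebra of $\Sl(2,\mathbb R)$ of dimension at least two contains a conjugate of $\langle\gen t,t\gen t\rangle$. After a M\"obius map there are therefore symmetries with $\tau=1$ and with $\tau=t$. Their commutator has $\tau=1$ and $\mu=\rho=0$. Removing its $s$ as before, we see that the $q_k$ are constant and $\psi=\psi(u)$. The conditions for a symmetry with $\tau=t$ are now
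\begin{equation}\label{scal}
\bigl(1-(k-1)\mu\bigr)q_k=0,\qquad (s-\rho u)\psi'=(\mu+\rho-1)\psi .
\end{equation}
If all $q_k$ vanish, they hold for every $\psi$, with $\mu=1$ and $\rho=s=0$. Otherwise only one coefficient $q_j$ is nonzero, and $\mu=\mu_j:=1/(j-1)\neq1$. If $\rho=0$, then $\psi$ is an exponential. If $\rho\ne0$, then $\psi$ is a multiple of $|u-u_0|^{r-1}$ with $r\rho=1-\mu_j$, so $r\ne0$. The constants are normalized by \eqref{lawN}.

Finally, $d=3$ requires a symmetry with $\tau=t^2$ and $\dot\rho=n/2$. Equation \eqref{nq} forces all $q_k$ to vanish, and the $t$-derivative of \eqref{npsi} is
$$\bigl(\dot s-\tfrac n2u\bigr)\psi'=\bigl(\tfrac n2-2\bigr)\psi .$$
So $n\ne4$, and $\psi$ is a multiple of $|u-u_0|^{4/n-1}$. Conversely, for $\psi=\pm u^{4/n-1}$ the choice $\mu=s=0$, $\rho=\frac n4\dot\tau$ solves \eqref{detN} for every quadratic $\tau$. We have obtained the second half of the classification.

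\begin{thm}\label{thmN}
The symmetry algebra of an equation \eqref{class} with nonquadratic flux has the finite dimension
$$\dim\mathfrak g=2n+1+\dim\mathfrak o_K+d_0+d,$$
where $d_0=1$ in the situations \eqref{d0}, $d_0=0$ otherwise, and $d\le3$. Up to equivalence, the values of $d$ and the generators with $\tau\neq0$ are those of Table \ref{tab2}. In particular $\dim\mathfrak g\le\frac12(n^2+3n+10)$, with equality exactly in case 6.
\end{thm}

\begin{table}[ht]\centering
\caption{Symmetry classification for a nonquadratic flux. Each case excludes the equations equivalent to a later one. In cases 4 and 5 only $q_j$ is nonzero and $\mu_j=1/(j-1)$. The matrix $\Omega$ can be taken to be zero except in case 2. Powers are taken on $u>0$.}\label{tab2}
\vspace{1mm}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|l|}\hline
Case & Coefficients & $d$ & $(\tau,\mu,\rho,s)$ in \eqref{VN}\\ \hline\hline
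1 & general & 0 & none\\ \hline
2 & \eqref{autoN} & 1 & $(1,\mu,\rho,0)$\\ \hline
3 & $K=0$, all $q_k=0$, $\psi=\Psi(u)$ & 2 & $(1,0,0,0)$, $(t,1,0,0)$\\ \hline
4 & $K=0$, $q_j=\pm1$, $\psi=\pm u^{r-1}$, $r\ne0,1$ & 2 & $(1,0,0,0)$, $(t,\mu_j,\frac{1-\mu_j}r,0)$\\ \hline
5 & $K=0$, $q_j=\pm1$, $\psi=\pm e^u$ & 2 & $(1,0,0,0)$, $(t,\mu_j,0,\mu_j-1)$\\ \hline
6 & $K=0$, all $q_k=0$, $\psi=\pm u^{4/n-1}$, $n\ne4$ & 3 & $(\tau,0,\frac n4\dot\tau,0)$, $\tau=1,t,t^2$\\ \hline
\end{tabular}
\end{table}

Cases 4 and 5 with $j=4$ and $n\le2$ are constant coefficient KP equations of the kind treated in \cite{AGR,Pal}.

\subsection{Virasoro symmetries of gKZK equations}
The two tables show that $d>3$ happens only in cases 5 and 8 of Table \ref{tab1}. There the fields $\bT((t-t_1)^k)$, $k\in\mathbb Z$, with $t_1$ outside the time interval, span a centerless Virasoro algebra.

Conversely, suppose that $\mathfrak g$ contains a copy $\mathfrak w$ of this algebra, realized in any way. By Theorem \ref{thmN} the flux is quadratic. If $d\le3$, the nilpotent ideal spanned by $\bX(e)$ and $\bY(g)$ has finite codimension in $\mathfrak g$, so it meets $\mathfrak w$ nontrivially. Since $\mathfrak w$ is simple, it would lie in this nilpotent ideal, which is impossible. This proves

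\begin{thm}\label{thmV}
For an equation \eqref{class} the following statements are equivalent.
\begin{enumerate}
\item[(i)] $d>3$.
\item[(ii)] The symmetry algebra contains a centerless Virasoro algebra.
\item[(iii)] $n=1$, and the equation is equivalent to the dKP equation or to a KP equation $(u_t+uu_x\pm u_{xxx})_x+u_{yy}=0$.
\item[(iv)] $n=1$, the flux is quadratic, and in \eqref{hQ} we have $h=0$, $Q_4$ constant and $Q_k=0$ for $k\neq4$.
\end{enumerate}
\end{thm}

The equivalence of (iii) and (iv) follows from \eqref{law} with $c_1=w_4=0$. The corresponding results of \cite[Sections 3.2 and 3.3]{GO} assume from the start that $n=1$, that the flux is quadratic, and that at most $q_4$ is present.

\subsection{Virasoro symmetries in the presence of refraction}
We now add a term $\kappa(t,y)u_{xx}$, with $\kappa$ arbitrary, to an equation \eqref{class} with quadratic flux. By Remark 3 of Section \ref{sec23}, the canonical form is \eqref{can} with $h=h(t,y)$. The symmetries still have the form given in \eqref{fields}, equation \eqref{detQ} is unchanged, and \eqref{deth} is replaced by
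\begin{equation}\label{dethy}
\tau h_t+\Bigl[\Bigl(b\dot\tau+\frac\mu2\Bigr)y+\Omega y+g\Bigr]\cdot\nabla h+2\dot\tau h+c_n\dddot\tau=0 .
\end{equation}

Assume that every function $\tau(t)$ is the $t$-component of a symmetry. Those $\tau$ that occur with $\mu=0$ and $\Omega=0$ form a subspace of finite codimension. Their jets $(\tau,\dot\tau,\ddot\tau,\dddot\tau)$ fill $\mathbb R^4$ at all $t$ in a dense open set. Otherwise they would all satisfy one nontrivial linear ODE on some interval, contradicting the finite codimension.

At such a $t$, the jets $(0,1,0,0)$ and $(0,0,0,1)$ give vectors $g_1$ and $g_2$ with
$$(by+g_1)\cdot\nabla h=-2h,\qquad g_2\cdot\nabla h=-c_n .$$
Applying $g_2\cdot\nabla$ to the first relation and using the second, we get $(b+2)c_n=0$. Hence $n=1$ and $b=2/3$.

The first relation now shows that either $h=0$, or $h=h_1(t)(y-y_0(t))^{-3}$ with $h_1\neq0$. In the latter case $y_0=y+3h/h_y$ is smooth, and the transformation with $Y_0=-y_0$ makes it zero. Equation \eqref{dethy} with $\mu=0$ becomes $\tau\dot h_1y-3gh_1=0$, so $h_1$ is constant. In both cases \eqref{detQ}, with $\mu=0$ and independent values of $\tau$ and $\dot\tau$, gives $\dot Q_k=w_kQ_k=0$. So $Q_4$ is constant and the other $Q_k$ vanish.

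Conversely, these coefficients satisfy \eqref{detQ} and \eqref{dethy} for every $\tau$, with $\mu=g=0$. By \eqref{absorb}, the forcing $h=2\delta y^{-3}$ corresponds to $\kappa=\delta/y$. Finally, \eqref{law} with $c_1=0$ shows that a nonzero $h$ cannot be transformed into zero. We conclude:

\begin{thm}\label{thmK}
An equation \eqref{class} with quadratic flux and an additional term $\kappa(t,y)u_{xx}$ has a symmetry with $t$-component $\tau$ for every function $\tau(t)$ if and only if $n=1$ and it is equivalent to
\begin{equation}\label{new}
(u_t+uu_x+\gamma u_{xxx})_x+u_{yy}+\frac\delta y\,u_{xx}=0,\qquad \gamma\in\{0,\pm1\},\quad\delta\in\mathbb R .
\end{equation}
Equation \eqref{new} admits the Virasoro algebra of all $\bT(\tau)$. For $\delta\neq0$ it is equivalent neither to KP nor to dKP.
\end{thm}

Theorems 1 and 3 of \cite{G06}, which report results of \cite{GW}, state that a generalized KP equation with $y$-dependent coefficients has a Virasoro subalgebra only if it is equivalent to KP. The class considered there contains \eqref{new} with $\gamma=1$. On domains avoiding $y=0$, the case $\delta\ne0$ is therefore an exception to those statements. It does not admit the fields $\bY(g)$, so criteria that demand the whole Kac--Moody--Virasoro algebra are not affected.

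\section{Reduction to equations with constant coefficients}\label{sec4}
Point transformations relating the cylindrical KP equation to the KP equation are a standard source of solutions; see \cite{KKMS} and the references there. Proposition \ref{p2} decides when such a reduction exists, in every dimension.

If all $q_k$ vanish, the answer is contained in Remarks 1 and 2 of Section \ref{sec23}. Suppose that only $q_j$ is nonzero. If $w_j\ne0$, then by \eqref{law} the coefficient $\tilde Q_j$ is constant exactly when $\dot T$ is a constant multiple of $|Q_j|^{1/w_j}$. This fixes $\Sch(T)$, and hence decides whether $\tilde h=0$. If $w_j=0$, then $\tilde Q_j$ is a constant multiple of $Q_j$ for every $T$. We obtain the following theorem.

\begin{thm}\label{thmR}
Let the flux in \eqref{class} be quadratic, and let $h$ and $Q_k$ be given by \eqref{hQ}.
\begin{enumerate}
\item[(i)] If $n\ge2$ and all $q_k$ vanish, the equation is equivalent to the ZK equation \eqref{ZK}, whatever $p(t)$ and $\sigma(t)$ are.
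\item[(ii)] If $n=1$ and all $q_k$ vanish, the equation is equivalent to exactly one of the three equations $(u_t+uu_x)_x+u_{yy}=0,\,1,\,-1$, according to the sign of $h$.
\item[(iii)] Let $q_j$ be the only nonzero $q_k$. If $w_j\ne0$, the equation is equivalent to one of the equations $(u_t+uu_x)_x+\Delta u\pm\gen x^ju=0$ if and only if
$$h=c_n\Sch(T),\qquad\text{where }\ \dot T=|Q_j|^{1/w_j}.$$
If $w_j=0$, this happens if and only if $Q_j$ is constant and either $n\ge2$ or $h=0$.
\end{enumerate}
\end{thm}

The reducing transformation is explicit up to quadratures and the solution of two linear systems of ODEs, namely $\dot M=-\frac12ML$ and \eqref{Hill}. All three classes in (ii) occur: for $\sigma=1$ they are represented by $p=1$, $p=e^t$ and $p=1/t$.

As an example of (i), take $n=2$, $\sigma=I$ and $p=t^{1/2}$. The functions $\alpha=t^{-1/2}$ and $T=-2t^{-1/2}$ give $\tilde{\hat p}=1$ and $\tilde h=0$ in \eqref{RS} and \eqref{hlaw0}. Thus, if $v(\tilde t,\tilde x,\tilde y)$ solves \eqref{ZK}, then
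$$u=t^{-3/2}\Bigl[v\Bigl(-\frac2{\sqrt t},\ \frac1{\sqrt t}\Bigl(x+\frac{|y|^2}{4t}\Bigr),\ \frac yt\Bigr)+\frac x2+\frac{|y|^2}{8t}\Bigr]$$
solves $(u_t+t^{1/2}uu_x)_x+u_{y_1y_1}+u_{y_2y_2}=0$. For the planar equation with the same $p$ we have $h=2/(9t^2)\ne0$, and no reduction to dKP exists.

For a viscous beam in space, $n=2$ and $j=3$. Part (iii) then says that the five functions $p$, $q_3$, $\sigma_{11}$, $\sigma_{12}$, $\sigma_{22}$ need to satisfy only one condition for the equation to be equivalent to \eqref{KZK}, namely
$$\frac54\tr\Theta+P^2-\dot P=2\dot B-B^2,\qquad P=\frac{\dot p}p-\frac14\tr L,\qquad B=\frac13\Bigl(5\frac{\dot q_3}{q_3}-4P\Bigr).$$

Refraction can also be included. By Remark 3 of Section \ref{sec23}, the equation in (i) with an added term $\kappa(t,y)u_{xx}$ is equivalent to \eqref{ZK} if and only if $\sum\sigma_{ij}\kappa_{y_iy_j}$ does not depend on $y$. This covers every $\kappa$ that is quadratic in $y$.

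\section{Conclusions}
We have solved the local equivalence problem and the symmetry classification problem for the class \eqref{class}, with no restriction on the number of transverse variables, the order or the nonlinear flux. For a quadratic flux everything is governed by the two laws \eqref{law}. The constant $c_n$ vanishes only for $n=1$, and this has two opposite effects. In one transverse variable it allows a Virasoro algebra, but leaves an invariant that obstructs the removal of variable coefficients. In two or more transverse variables the Virasoro algebra is lost, and so is the obstruction: every solution of the ZK equation gives a local solution of each variable coefficient ZK equation. Equation \eqref{new} shows that, once the coefficients may depend on $y$, Virasoro symmetry alone no longer characterizes KP and dKP.

We have not treated indefinite diffraction matrices, nor the values of $t$ at which the type of the equation changes. The question about the Painlev\'e test raised at the end of \cite{GO} is not settled here either. Theorem \ref{thmR} does show that, up to point transformations, it involves only the dKP equation and the two equations $(u_t+uu_x)_x+u_{yy}=\pm1$.

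\begin{thebibliography}{99}\small
\bibitem{AGR} S.~C. Anco, M.~L. Gandarias and E. Recio, Conservation laws, symmetries, and line soliton solutions of generalized KP and Boussinesq equations with $p$-power nonlinearities in two dimensions, arXiv:1710.02739.
\bibitem{BO} M. Blau and M. O'Loughlin, Homogeneous plane waves, Nucl. Phys. B 654 (2003), 135--176.
\bibitem{CG} J.~M. Conde and F. G\"ung\"or, Analysis of the symmetry group and exact solutions of the dispersionless KP equation in $n+1$ dimensions, arXiv:1807.01114.
\bibitem{DKLW} D. David, N. Kamran, D. Levi and P. Winternitz, Symmetry reduction for the Kadomtsev--Petviashvili equation using a loop algebra, J. Math. Phys. 27 (1986), 1225--1237.
\bibitem{DP} M. Dunajski and P. Plansangkate, The quadric ansatz for the $mn$-dispersionless KP equation, and supersymmetric Einstein--Weyl spaces, arXiv:2111.09759.
\bibitem{G06} F. G\"ung\"or, On the Virasoro structure of symmetry algebras of nonlinear partial differential equations, SIGMA 2 (2006), 014.
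\bibitem{G10} F. G\"ung\"or, Infinite-dimensional symmetries of a two-dimensional generalized Burgers equation, arXiv:0902.4156.
\bibitem{GO} F. G\"ung\"or and C. \"Ozemir, Lie symmetries of a generalized Kuznetsov--Zabolotskaya--Khokhlov equation, arXiv:1402.1941.
\bibitem{GW} F. G\"ung\"or and P. Winternitz, Generalized Kadomtsev--Petviashvili equation with an infinite-dimensional symmetry algebra, J. Math. Anal. Appl. 276 (2002), 314--328.
\bibitem{HS} J. Holland and G. Sparling, Sachs equations and plane waves, I: Rosen universes, arXiv:2402.07036; II: Isometries and conformal isometries, arXiv:2405.12748.
\bibitem{KKMS} K.~R. Khusnutdinova, C. Klein, V.~B. Matveev and A.~O. Smirnov, On the integrable elliptic cylindrical Kadomtsev--Petviashvili equation, arXiv:1208.1475.
\bibitem{KuP} C. Kurujyibwami and R.~O. Popovych, Equivalence groupoids and group classification of multidimensional nonlinear Schr\"odinger equations, arXiv:2003.02781.
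\bibitem{Kuz} V.~P. Kuznetsov, Equations of nonlinear acoustics, Sov. Phys. Acoust. 16 (1971), 467--470.
\bibitem{MS} S.~V. Manakov and P.~M. Santini, On the dispersionless Kadomtsev--Petviashvili equation in $n+1$ dimensions: exact solutions, the Cauchy problem for small initial data and wave breaking, J. Phys. A 44 (2011), 405203.
\bibitem{OBP} S. Opanasenko, A. Bihlo and R.~O. Popovych, Group analysis of general Burgers--Korteweg--de Vries equations, arXiv:1703.06932.
\bibitem{Pal} A. Paliathanasis, Lie symmetry analysis and one-dimensional optimal system for the generalized 2+1 Kadomtsev--Petviashvili equation, arXiv:2002.11585.
\bibitem{SS} F. Santucci and P.~M. Santini, On the dispersionless Kadomtsev--Petviashvili equation with arbitrary nonlinearity and dimensionality, J. Phys. A 49 (2016), 405203.
\bibitem{ZK} E.~A. Zabolotskaya and R.~V. Khokhlov, Quasi-plane waves in the nonlinear acoustics of confined beams, Sov. Phys. Acoust. 15 (1969), 35--40.
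\end{thebibliography}

\end{document}
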